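\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Hausdorff operators on $H^p(\Rd)$ for $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hausdorff operator is an average of linear changes of variables. For non-negative kernels and arbitrary matrices we determine, up to the endpoint, the range of $p<1$ for which such an operator is bounded on the real Hardy space $H^p(\Rd)$. It suffices to test the operator on the translates of one function. For kernels with compact support this means that the images of the kernel under the maps $A\mapsto Ax$ are bounded in $B^{d(1/p-1)}_{p,\infty}$. As applications we characterize the real analytic families of matrices which carry bounded operators with non-negative kernels, and we find the optimal smoothness of the kernel for non-degenerate families. The test does not decide the endpoint, and it gives a smaller range, which we also determine, for compactly supported kernels that change sign.
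\end{abstract}

\maketitle

This paper deals with the problem of deciding for which $p<1$ a Hausdorff operator is bounded on the real Hardy space $H^p=H^p(\Rd)$. We write these operators as
$$(\cH_\mu f)(y)=\int_G |\det A|^{-1}f(A^{-1}y)\,d\mu(A),$$
where the kernel $\mu$ is a measure on $G=GL(d,\R)$. Usually $\mu$ is the image of a measure $\Phi(u)\,du$ under a family of matrices $A(u)$. The classical case is $d=1$, $A(u)=u$. We always assume that
\begin{equation}\label{Lr}
\int_G|\det A|^{1/r-1}\,d|\mu|(A)<\infty\quad\text{for some }1\le r<\infty,
\end{equation}
so that $\cH_\mu$ is defined and bounded on $L^r$.

For boundedness on $H^1$ a size condition on $\mu$ is sufficient \cite{LMo,LL}. For $p<1$ and $d=1$ sufficient conditions involving smoothness of $\Phi$ were given by Kanjin \cite{K}, by Miyachi \cite{M} for the Ces\`aro operator, and by Liflyand and Miyachi \cite{LM1}. The last paper also shows that a bounded $\Phi$ with compact support in $(0,\infty)$ may give an operator which is unbounded for all $p<1$. In several variables Liflyand and Miyachi \cite{LM2} proved boundedness for smooth $\Phi$ under an algebraic non-degeneracy condition on the matrices. See \cite{GRZ} for negative results on other quasi-Banach spaces, and \cite{L,LMi} for the history and the problems of the subject. As far as we know, matching necessary and sufficient conditions have not been available, even for $d=1$ and $\Phi\ge0$ with compact support.

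Let $\psi$ be the Littlewood--Paley function fixed below. We put
$$\tau_q(\mu)=\sup_{z\in\Rd}\|\cH_\mu(\psi(\cdot-z))\|_{H^q},\qquad \sigma_q=d\Big(\frac1q-1\Big),$$
and we denote by $\mu_x$ the image of $\mu$ under $A\mapsto Ax$. We prove the following (Corollary \ref{cmain} and Theorem \ref{tcompact}):

\begin{main}
Let $\mu\ge0$ and $0<q<1$. If $\cH_\mu$ is bounded on $H^q$, then $\tau_q(\mu)<\infty$. If $\tau_q(\mu)<\infty$, then $\cH_\mu$ is bounded on $H^p$ for all $q<p<1$. If $\mu$ has compact support in $G$, then $\tau_q(\mu)<\infty$ if and only if $\{\mu_x:|x|=1\}$ is bounded in the Besov space $B^{\sigma_q}_{q,\infty}(\Rd)$.
\end{main}

Thus, with $p(\mu)=\inf\{q\in(0,1):\tau_q(\mu)<\infty\}$ and $\inf\emptyset=1$, the operator is bounded for $p(\mu)<p<1$ and unbounded for $p<p(\mu)$. We do not decide what happens at $p=p(\mu)$, and we show that finiteness of $\tau_p(\mu)$ does not suffice there.

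Three further results follow. A real analytic family $A(u)$ admits a non-zero integrable $\Phi\ge0$ with an operator bounded on some $H^p$, $p<1$, if and only if every orbit $\{A(u)x\}$ is a point or has interior points (Theorem \ref{tanalytic}). For non-degenerate families, smoothness of $\Phi$ of any order $s>d(1/p-1)$ is sufficient, and this bound is optimal (Theorem \ref{tsmooth} and Example \ref{eweier}). For complex $\mu$ with compact support, $\tau_q(\mu)<\infty$ implies boundedness for $2/(3-q)<p<1$, and $2/(3-q)$ cannot be lowered (Theorems \ref{tsigned} and \ref{tsharp}).

We write $h^{(t)}=t^dh(t\,\cdot)$ for $t>0$. We fix a real even $\vp\in\cS$ with $\hat\vp(\xi)=1$ for $|\xi|\le1$ and $\hat\vp(\xi)=0$ for $|\xi|\ge2$, and we set
$$\vp_j=\vp^{(2^j)},\qquad \psi=\vp_1-\vp,\qquad \psi_j=\psi^{(2^j)}=\vp_{j+1}-\vp_j .$$
The spectrum of a function is the support of its Fourier transform. That of $\psi$ lies in $1\le|\xi|\le4$. The quasi-norm of $B^s_{q,\infty}$ is $\|\vp*f\|_q+\sup_{j\ge0}2^{js}\|\psi_j*f\|_q$, and $\|\nu\|$ is the total variation of a measure $\nu$. Our references for function spaces are \cite{FJ,S,T}.

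\section{Basic facts}

Let $g$ be a Gaussian with integral $1$ and $Mf=\sup_{t>0}|g^{(t)}*f|$. Then $\|f\|_{H^p}=\|Mf\|_p$. The operator $M$ is of weak type $(r,r)$ for $1\le r<\infty$. For $f\in L^r$ we have $\|f\|_p\le\|f\|_{H^p}$ and
\begin{equation}\label{LP}
\|f\|_{H^p}\asymp\Big\|\Big(\sum_{j\in\Z}|\psi_j*f|^2\Big)^{1/2}\Big\|_p .
\end{equation}
By Fatou's lemma, $\|\cdot\|_{H^p}$ is lower semicontinuous on $L^r$.

We will often use Nikol'ski\u{\i}'s inequalities \cite[1.3.2]{T}: if $h\in\cS$ has spectrum in $|\xi|\le R$ and $0<q<1$, then
\begin{equation}\label{Nik}
\|h\|_1\le CR^{\sigma_q}\|h\|_q,\qquad \|h\|_\infty\le CR^{d/q}\|h\|_q .
\end{equation}

\begin{definition}
A bounded operator $T$ on $L^r$, $1\le r<\infty$, is called bounded on $H^p$ if $\|Tf\|_{H^p}\le C\|f\|_{H^p}$ for all $f\in H^p\cap L^r$.
\end{definition}

Let $p<1$ and fix any integer $L$ with $L+1>\sigma_p$. A $p$-atom is a function $a$ with support in a ball of some radius $R$, with $|a|\le R^{-d/p}$, and with vanishing moments up to order $L$. The $p$-atoms form a bounded set in $H^p$. Every $f\in H^p$ is a sum $\sum\lambda_ia_i$, convergent in $\cS'$, with $p$-atoms $a_i$ and $\sum|\lambda_i|^p\le C\|f\|_{H^p}^p$ (see \cite[Chapter III]{S}). The next lemma is well known. We include a proof which covers $r=1$.

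\begin{lemma}\label{latoms}
If $T$ is bounded on $L^r$ and $\|Ta\|_{H^p}\le1$ for all $p$-atoms $a$, then $T$ is bounded on $H^p$, with a constant independent of $T$.
\end{lemma}

\begin{proof}
Let $\rho\ge0$ be smooth, with integral $1$ and support in the unit ball, and let $\rho_\eps=\rho^{(1/\eps)}$. For a $p$-atom $a$ of radius $R$ we have $|a*\rho_\eps|\le C(R+\eps)^{-d/p}$. This is clear for $R\ge\eps$ and follows from Taylor's formula for $R<\eps$. Hence $C^{-1}a*\rho_\eps$ is a $p$-atom, and its $L^r$-norm is at most $C\eps^{d/r-d/p}$.

If $f=\sum\lambda_ia_i\in H^p\cap L^r$, then $f*\rho_\eps=\sum\lambda_i\,a_i*\rho_\eps$ therefore converges in $L^r$, and $\|T(f*\rho_\eps)\|_{H^p}^p\le C\sum|\lambda_i|^p$. Now let $\eps\to0$ and use lower semicontinuity.
\end{proof}

Hausdorff operators commute with dilations, that is, $\cH_\mu(h^{(t)})=(\cH_\mu h)^{(t)}$. This turns a uniform bound for test functions of unit size into bounds at all scales (compare \cite{V} for multiplicative convolutions of distributions). Indeed, $\|h^{(t)}\|_{H^q}=t^{-\sigma_q}\|h\|_{H^q}$ and $\psi_j(\cdot-x)=(\psi(\cdot-2^jx))^{(2^j)}$, which gives:

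\begin{lemma}\label{lscale}
$\|\cH_\mu(\psi_j(\cdot-x))\|_{H^q}\le\tau_q(\mu)\,2^{-j\sigma_q}$ for all $j\in\Z$ and $x\in\Rd$.
\end{lemma}

\section{Positive operators}

An atom has components at all high frequencies. Lemma \ref{lscale} controls each of them, but the resulting bounds cannot be summed. We use positivity to cut the sum off after finitely many terms. The reason this works is that the $L^1$-norm of a real function with integral zero is determined by its negative part.

We fix $\chi\in\cS$ with spectrum in $|\xi|\le1$, such that $\chi\ge0$ everywhere and $\chi\ge1$ on the unit ball. In this section $0<q<1$ and $\sigma=\sigma_q$, so that $\sigma q=d(1-q)$.

\begin{lemma}\label{lkey}
Let $k\ge0$ belong to $L^s$ for some $1<s\le\infty$, and set
$$m=\|\chi\cdot(\vp*k)\|_\infty,\qquad b_j=2^{j\sigma}\|\chi\cdot(\psi_j*k)\|_q .$$
Then for every integer $J\ge0$
$$\|\chi\cdot(k-\vp*k)\|_1\le C\,2^{-Jd}m+C\Big(\sum_{j\ge0}2^{-(j-J)_+\sigma q}\,b_j^q\Big)^{1/q},$$
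where $C$ depends only on $d$ and $q$.
\end{lemma}

\begin{proof}
For $j\ge0$ the function $v_j=\chi\cdot(\psi_j*k)$ belongs to $\cS$ and has spectrum in $|\xi|\le5\cdot2^j$. By (\ref{Nik})
\begin{equation}\label{vj}
\|v_j\|_1\le Cb_j,\qquad\|v_j\|_\infty\le C2^{jd}b_j .
\end{equation}
We set $h=\chi\cdot(\vp_J*k)$ and $e=\chi k-h$. Since $\vp_J*\chi=\chi$ and $\vp$ is even, we have $\int e=0$. Since $\chi k\ge0$, the negative part of $e$ satisfies $e_-\le\|h\|_\infty$. Finally, $e=\sum_{j\ge J}v_j$ at the Lebesgue points of $k$. These three facts give
\begin{align*}
\|e\|_1=2\int e_-&\le2\|h\|_\infty^{1-q}\int|e|^q\\
&\le2\|h\|_\infty^{1-q}\sum_{j\ge J}2^{-j\sigma q}b_j^q=2X^{1-q}Y^q\le2(X+Y),
\end{align*}
where
$$X=2^{-Jd}\|h\|_\infty,\qquad Y=\Big(\sum_{j\ge J}2^{-(j-J)\sigma q}b_j^q\Big)^{1/q}.$$
From $h=\chi\cdot(\vp*k)+\sum_{0\le j<J}v_j$ and (\ref{vj}) we get
$$X\le2^{-Jd}m+C\sum_{0\le j<J}b_j,\qquad
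\|\chi\cdot(k-\vp*k)\|_1\le\|e\|_1+C\sum_{0\le j<J}b_j .$$
As $\sum_{0\le j<J} b_j\le(\sum_{0\le j<J} b_j^q)^{1/q}$, the assertion follows.
\end{proof}

\begin{theorem}\label{tpositive}
Let $T$ be a bounded linear operator on $L^r$, $1\le r<\infty$, with $Tf\ge0$ for $f\ge0$. Assume that
$$\|T(\psi_j(\cdot-x))\|_{H^q}\le\tau\,2^{-j\sigma}\qquad\text{for all }j\in\Z,\ x\in\Rd.$$
Then $T$ is bounded on $H^p$ for $q<p<1$, with norm at most $C(\tau+\|T\|_{L^r\to L^r})$.
\end{theorem}

\begin{proof}
We may assume that $\tau+\|T\|_{L^r\to L^r}\le1$. We use atoms with $L+1>\sigma$, which is allowed since $\sigma>\sigma_p$. The hypotheses do not change if $T$ is conjugated by a translation or by a dilation with a power of $2$. By Lemma \ref{latoms} it is therefore enough to show $\|MTa\|_p\le C$ when $a$ has support in the unit ball, $|a|\le1$, and the moments of $a$ up to order $L$ vanish.

We fix $y\in\Rd$ and $t>0$. The functional $f\mapsto(g^{(t)}*Tf)(y)$ is positive and continuous on $L^r$. Hence there is $k\ge0$ in $L^{r'}$ with
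$$(g^{(t)}*Tf)(y)=\int fk,\qquad\text{and so}\qquad\Big|\int fk\Big|\le MTf(y),\quad f\in L^r.$$
We will estimate the two terms on the right of
\begin{equation}\label{split}
\Big|\int ak\Big|\le\|\chi\cdot(k-\vp*k)\|_1+\Big|\int(\vp*a)k\Big|
\end{equation}
by functions of $y$ which do not depend on $t$. We set
$$U_j(x,y)=M\big(T(\psi_j(\cdot-x))\big)(y).$$
This function is lower semicontinuous in $(x,y)$, and
\begin{equation}\label{Uj}
|(\psi_j*k)(x)|\le U_j(x,y),\qquad\int U_j(x,y)^q\,dy\le2^{-j\sigma q}.
\end{equation}

To the first term in (\ref{split}) we apply Lemma \ref{lkey}. For $j\ge0$, (\ref{Uj}) and Fubini's theorem give
$$b_j\le B_j(y):=2^{j\sigma}\|\chi\,U_j(\cdot,y)\|_q,\qquad\|B_j\|_q\le\|\chi\|_q .$$
Let $w(z)=(1+|z|)^{-d-1}$. Then $\chi(x)|\vp(x-z)|\le Cw(z)$, and therefore $m\le C\int wk\le C\,MTw(y)$.

For the second term we use the moments of $a$. If $h\in\cS$ and $j\le0$, then by Taylor's formula, for every $K$,
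\begin{equation}\label{taylor}
|(h^{(2^j)}*a)(x)|\le C_K2^{j(d+L+1)}(1+2^j|x|)^{-K}.
\end{equation}
In particular $\vp_j*a\to0$ in $L^r$ as $j\to-\infty$, so $\vp*a=\sum_{j<0}\psi_j*a$ in $L^r$. We put $a_j=(\vp_{j+2}-\vp_{j-1})*a$. Then $\psi_j*a=\psi_j*a_j$, and $a_j\cdot(\psi_j*k)\in\cS$ has spectrum in $|\xi|\le12\cdot2^j$. For $j<0$ we obtain from (\ref{Nik}) and (\ref{Uj})
$$\Big|\int(\psi_j*a)k\Big|=\Big|\int a_j\cdot(\psi_j*k)\Big|\le CB_j(y),\quad B_j(y):=2^{j\sigma}\|a_jU_j(\cdot,y)\|_q .$$
By (\ref{Uj}) and (\ref{taylor}) we have $\|B_j\|_q\le\|a_j\|_q\le C2^{j(L+1-\sigma)}$ for these $j$.

Now we take the supremum over $t$ in (\ref{split}). For every $J\ge0$ we get
$$MTa\le C2^{-Jd}MTw+CF_J,\qquad F_J=\Big(\sum_{j\in\Z}2^{-(j-J)_+\sigma q}B_j^q\Big)^{1/q},$$
and $\int F_J^q\le C(1+J)$. Since $M$ is of weak type $(r,r)$, it follows that
$$|\{MTa>\lambda\}|\le C\big(2^{-Jd}/\lambda\big)^r+C(1+J)\lambda^{-q}.$$
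For $0<\lambda\le1$ we take the smallest $J\ge0$ with $2^{-Jd}\le\lambda$ and find
$$|\{MTa>\lambda\}|\le C\lambda^{-q}\log(2/\lambda).$$
For $\lambda>1$ we use $|\{MTa>\lambda\}|\le C\lambda^{-r}$. Because $q<p<r$, integration against $\lambda^{p-1}d\lambda$ yields $\|MTa\|_p\le C$.
\end{proof}

The translates of $\psi$ all have the same finite $H^q$-norm. Together with Lemma \ref{lscale} this proves the first part of the Main Theorem:

\begin{corollary}\label{cmain}
If $\cH_\mu$ is bounded on $H^q$, then $\tau_q(\mu)<\infty$. If $\mu\ge0$ and $\tau_q(\mu)<\infty$, then $\cH_\mu$ is bounded on $H^p$ for all $q<p<1$.
\end{corollary}

\begin{remark}
Theorem \ref{tpositive} also applies to ordinary convolution. A finite positive measure $\nu$ with $\sup_{j\in\Z}2^{j\sigma_q}\|\psi_j*\nu\|_q<\infty$ acts boundedly on $H^p$ for $q<p<1$.
\end{remark}

\section{Kernels with compact support}

In this section $\mu$ is a complex measure with compact support in $G$, and $0<q<1$. Constants may depend on $\supp\mu$. We express $\tau_q(\mu)$ through
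$$\beta_q(\mu)=\sup_{x\in\Rd}\|\psi*\mu_x\|_q .$$
The argument follows Peetre's treatment of convolution operators on Besov spaces with exponent less than one (see \cite{P} and \cite[2.6]{T}).

We set $K(y,x)=(\psi*\mu_x)(y)=\int\psi(y-Ax)\,d\mu(A)$. Then
$$(\psi*\cH_\mu f)(y)=\int K(y,x)f(x)\,dx .$$
There is an integer $c\ge1$ such that every function $K(y,\cdot)\in\cS$ has spectrum in $2^{1-c}\le|\xi|\le2^c$. On this set the Fourier transform of
$$\Theta=\vp_c-\vp_{-c}=\sum_{-c\le i<c}\psi_i$$
equals $1$. Consequently
$$\psi*\mu_x=\psi*\cH_\mu(\Theta(\cdot-x)),\qquad\psi*\cH_\mu f=\psi*\cH_\mu(\Theta*f).$$
The first identity, (\ref{LP}) and Lemma \ref{lscale} give $\beta_q(\mu)\le C\tau_q(\mu)$. The second identity and (\ref{Nik}) give
$$|(\psi*\cH_\mu f)(y)|^q\le C\int|K(y,x)|^q\,|(\Theta*f)(x)|^q\,dx .$$
We integrate over $y$ and rescale, and obtain
\begin{equation}\label{block}
\|\psi_j*\cH_\mu f\|_q\le C\beta_q(\mu)\,\|\Theta^{(2^j)}*f\|_q,\qquad j\in\Z.
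\end{equation}
For $f=\psi(\cdot-z)$ the right side does not depend on $z$, and $\Theta^{(2^j)}*f=0$ for all but finitely many $j$. By (\ref{LP}) we conclude:

\begin{lemma}\label{lbeta}
$\tau_q(\mu)\asymp\beta_q(\mu)$.
\end{lemma}

\begin{notation}
Let $V\subset\Rd$ be a subspace on which all matrices in $\supp\mu$ agree, for instance $V=\{0\}$. We set $S=\{x\in V^\perp:1\le|x|\le2\}$.
\end{notation}

\begin{theorem}\label{tcompact}
The following are equivalent:\\
1. $\tau_q(\mu)<\infty$.\\
2. $\{\mu_x:x\in S\}$ is bounded in $B^{\sigma_q}_{q,\infty}$.\\
3. $\{\mu_x:|x|=1\}$ is bounded in $B^{\sigma_q}_{q,\infty}$.

They hold if $\|\psi_j*\mu_x\|_1\le C2^{-j\sigma_q}$ for all $x\in S$ and $j\ge0$.
\end{theorem}

\begin{proof}
For $v\in V$ the measure $\mu_{x+v}$ is a translate of $\mu_x$. So the supremum defining $\beta_q(\mu)$ may be taken over $V^\perp$. For $|x|\le2$ the measures $\mu_x$ have support in a fixed ball $|y|\le R$, hence $\|\psi*\mu_x\|_q+\|\vp*\mu_x\|_q\le C\|\mu\|$. The other points of $V^\perp$ have the form $2^jx$ with $x\in S$ and $j\ge0$, and
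$$\|\psi*\mu_{2^jx}\|_q=2^{j\sigma_q}\|\psi_j*\mu_x\|_q .$$
With Lemma \ref{lbeta} this proves that 1. and 2. are equivalent. For $V=\{0\}$, conditions 2. and 3. are equivalent because the dilations with factors in $[1,2]$ are uniformly bounded on $B^{\sigma_q}_{q,\infty}$.

Finally, for $x\in S$ and $j\ge0$ we use H\"older's inequality on $|y|\le R+1$ and the rapid decay of $\psi$ outside this ball. This gives
$$\|\psi_j*\mu_x\|_q\le C\|\psi_j*\mu_x\|_1+C2^{-j\sigma_q}\|\mu\|$$
and proves the last assertion.
\end{proof}

The proof of the Main Theorem is now complete. Without positivity a part of it remains true.

\begin{theorem}\label{tsigned}
If $\tau_q(\mu)<\infty$, then $\cH_\mu$ is bounded on $H^p$ for $2/(3-q)<p<1$. In particular, $\cH_\mu$ is bounded on $H^p$ for some $p<1$ if and only if $\{\mu_x:|x|=1\}$ is bounded in $B^{\sigma_q}_{q,\infty}$ for some $q<1$.
\end{theorem}

\begin{proof}
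The operator $\cH_\mu$ acts on $\cS'$ modulo polynomials. We use the spaces $\dot F^0_{p,s}$ with quasi-norm $\|(\sum_{j\in\Z}|\psi_j*f|^s)^{1/s}\|_p$. By (\ref{block}), $\cH_\mu$ is bounded on $\dot F^0_{q,q}$. Linear changes of variables from a compact subset of $G$ are uniformly bounded on $\dot F^0_{1,s}$. So, by Minkowski's inequality, $\cH_\mu$ is bounded on $\dot F^0_{1,s}$ for $2<s<\infty$. By interpolation \cite[\S8]{FJ} it is bounded on $\dot F^0_{p,2}=H^p$ when $0<\theta<1$ and
$$\frac1p=\frac\theta q+1-\theta,\qquad\frac12=\frac\theta q+\frac{1-\theta}s .$$
As $s$ runs through $(2,\infty)$, $\theta$ runs through $(0,q/2)$ and $1/p$ through $(1,(3-q)/2)$.
\end{proof}

\section{Families of matrices}

Let $U\subset\R^N$ be open and connected, and let $A:U\to G$ be smooth. For $\Phi\in L^1(U)$ we denote by $\mu$ the image of $\Phi\,du$ under $A$ and write $\cH_\Phi=\cH_\mu$. We call $F_x(u)=A(u)x$ the orbit map of $x$. We begin with a necessary condition which holds for all finite measures, whatever their support.

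\begin{proposition}\label{psingular}
Let $\mu$ be a finite complex measure on $G$ with $\tau_q(\mu)<\infty$ for some $q<1$. If $|\mu|_x$ has no atoms and is singular with respect to Lebesgue measure, then $\mu_x=0$.
\end{proposition}

\begin{proof}
For $j\ge0$ we set $E_j=\cH_\mu(\vp_j(\cdot-x))$, that is,
$$E_j(y)=\int|\det A|^{-1}\vp_j\big(A^{-1}(y-Ax)\big)\,d\mu(A).$$
Then $E_j\to\mu_x$ in $\cS'$, and it suffices to prove $\|E_j\|_1\to0$. By Lemma \ref{lscale}, $\|E_{j+1}-E_j\|_q\le C2^{-j\sigma_q}$. Hence $E_j$ converges almost everywhere to a function $E$, and $\|E_j-E\|_q\le C2^{-j\sigma_q}$.

Given $\eps>0$, we choose a compact set $Q\subset G$ such that $|\mu|(G\setminus Q)<\eps$ and $Qx$ is a null set. We write $E_j=E_j'+E_j''$, where $E'_j$ is the integral over $Q$. Then $\|E''_j\|_1\le\eps\|\vp\|_1$ and
$$|E_j'(y)|\le C_Q\,2^{jd}\int_Q(1+2^j|y-Ax|)^{-d-1}\,d|\mu|(A).$$
So $E_j'\to0$ outside $Qx$, and Fatou's lemma gives $\|E\|_1\le\eps\|\vp\|_1$. Since $\eps$ is arbitrary, $E=0$.

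A finite measure without atoms is uniformly small on small balls, hence $2^{-jd}\|E'_j\|_\infty\to0$. From $|E_j|\le\min(|E_j|,\|E'_j\|_\infty)+|E''_j|$ we now get
\begin{align*}
\|E_j\|_1&\le\|E'_j\|_\infty^{1-q}\|E_j\|_q^q+\eps\|\vp\|_1\\
&\le C\big(2^{-jd}\|E'_j\|_\infty\big)^{1-q}+\eps\|\vp\|_1 .
\end{align*}
We let $j\to\infty$ and then $\eps\to0$.
\end{proof}

For the converse we need some regularity of image measures. We use the standard integration by parts for this purpose (see \cite{RS,CNSW}). From now on $V$ is the subspace of all $x$ for which $F_x$ is constant, and $S$ is the corresponding compact set of the last section. Let $P_x\Psi$ be the image of $\Psi\,du$ under $F_x$, so that $\mu_x=P_x\Phi$ and $\|P_x\Psi\|\le\|\Psi\|_1$. We set
$$D(u,x)=\det\big(F_x'(u)F_x'(u)^T\big).$$
Where $D>0$, the vector fields $X_i=F_x'^{\,T}(F_x'F_x'^{\,T})^{-1}e_i$ satisfy $F_x'X_i=e_i$. Hence
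\begin{equation}\label{parts}
\partial_iP_x\Psi=P_x\big(\dv(\Psi X_i)\big)
\end{equation}
for smooth $\Psi$ with compact support in $\{D(\cdot,x)>0\}$. By Cramer's rule $DX_i$ is smooth on $U\times\Rd$. Since $\hat\psi$ vanishes near $0$, the function $\psi$ is, for every $l$, a sum of derivatives of order $l$ of functions in $\cS$. Therefore
\begin{equation}\label{deriv}
\|\psi_j*\nu\|_1\le C_l\,2^{-jl}\sum_{|\alpha|=l}\|\partial^\alpha\nu\| .
\end{equation}

\begin{theorem}\label{tanalytic}
If $A$ is real analytic, the following are equivalent:\\
1. There are $p<1$ and a non-zero $\Phi\ge0$ in $L^1(U)$ such that $\cH_\Phi$ is bounded on $H^p$.\\
2. For every $x\in\Rd$ the orbit $F_x(U)$ is a point or has interior points.\\
3. For every H\"older continuous $\Phi$ with compact support in $U$ there is $p_0<1$ such that $\cH_\Phi$ is bounded on $H^p$ for $p_0<p<1$.
\end{theorem}

\begin{proof}
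1. $\Rightarrow$ 2.: Assume that $F_x$ is not constant and that $F_x(U)$ has no interior point. Then the rank of $F_x$ is everywhere less than $d$, so $F_x(U)$ is a null set by Sard's theorem. By analyticity the fibres of $F_x$ are null sets in $U$. Thus $\mu_x$ is singular and has no atoms. Its mass is $\int\Phi>0$, which contradicts Proposition \ref{psingular}.

2. $\Rightarrow$ 3.: By linearity we may assume that $\Phi\ge0$. Let $Q\subset U$ be a compact neighbourhood of $\supp\Phi$. We first show that for some $\gamma>0$
\begin{equation}\label{sublevel}
|\{u\in Q:D(u,x)\le\eps\}|\le C\eps^\gamma,\qquad x\in S,\ 0<\eps\le1 .
\end{equation}
Let $(u_0,x_0)\in Q\times S$. The orbit of $x_0$ has interior points, so by Sard's theorem $D(\cdot,x_0)$ does not vanish identically. By analyticity there are a direction $e$ and an integer $l\ge0$ such that $|\partial_e^lD|\ge c>0$ in a convex neighbourhood of $(u_0,x_0)$, the derivative being taken in $u$. If $l=0$, this neighbourhood contributes nothing for $\eps<c$. If $l\ge1$, we apply on the lines parallel to $e$ the sublevel set estimate (see \cite{CCW}): if $|d^lh/dt^l|\ge c$ on an interval, then $|h|\le\eps$ on a subset of measure at most $C_l(\eps/c)^{1/l}$. Fubini's theorem and the compactness of $Q\times S$ give (\ref{sublevel}).

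Let $\Phi_\eps$ be a mollification of $\Phi$ at scale $\eps$. It has support in $Q$ for $\eps\le\eps_0$, where we take $\eps_0\le1/2$. We choose a smooth $\eta$ with $0\le\eta\le1$, $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $x\in S$ we set
$$\Psi=\Phi_\eps\,\eta\big(D(\cdot,x)/\eps\big).$$
By H\"older continuity and (\ref{sublevel}) there is $0<\delta\le1$ with $\|\Phi-\Psi\|_1\le C\eps^\delta$. On $\supp\Psi$ we have $D\ge\eps$, and therefore
$$|\Psi|\le C,\qquad|\nabla\Psi|+|X_i|\le C\eps^{-1},\qquad|\dv X_i|\le C\eps^{-2}.$$
From (\ref{parts}) and (\ref{deriv}) we obtain, uniformly for $x\in S$,
$$\|\psi_j*\mu_x\|_1\le C\eps^\delta+C2^{-j}\eps^{-2}.$$
For $\eps=\eps_02^{-j/3}$ this is at most $C2^{-j\delta/3}$. Theorem \ref{tcompact} gives $\tau_q(\mu)<\infty$ for the $q<1$ with $\sigma_q=\delta/3$, and Corollary \ref{cmain} applies.

3. $\Rightarrow$ 1. is clear.
\end{proof}

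For $d\ge2$ condition 2. fails for every non-constant family with $N<d$. It also fails for the groups of positive scalar matrices, of positive diagonal matrices and of rotations. In these cases no non-zero integrable $\Phi\ge0$, however smooth, gives a bounded operator for any $p<1$.

Next we consider families whose non-constant orbit maps have no critical points. That smooth kernels give bounded operators under a non-degeneracy condition is due to \cite{LM2}. Our point is the order of smoothness. For $d=1$ it may be compared with the condition in \cite{LM1} that $\Phi\in C^m$ for an integer $m>1/p-1/2$.

\begin{theorem}\label{tsmooth}
Assume that every orbit map is constant or a submersion. Let $\Phi\in B^s_{1,\infty}(\R^N)$, $s>0$, have compact support in $U$, and let $\Phi$ be non-negative or bounded. Then $\cH_\Phi$ is bounded on $H^p$ for $d/(d+s)<p<1$.
\end{theorem}

\begin{proof}
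We choose $\zeta\ge0$ in $C_c^\infty(U)$ with $\zeta=1$ on $\supp\Phi$. A bounded real $\Phi$ is the difference of the non-negative functions $\Phi+\|\Phi\|_\infty\zeta$ and $\|\Phi\|_\infty\zeta$. So we may assume $\Phi\ge0$.

Fix an integer $l>s$. Let $\Psi$ be the smooth truncation of $\Phi$ at frequency $2^j$, $j\ge0$. Then $\|\Phi-\Psi\|_1\le C2^{-js}$, and the derivatives of $\Psi$ up to order $l$ have $L^1$-norm at most $C2^{j(l-s)}$. On the compact set $\supp\zeta\times S$ we have $D\ge c>0$. Applying (\ref{parts}) $l$ times we get
$$\|\partial^\alpha P_x(\zeta\Psi)\|\le C2^{j(l-s)},\qquad|\alpha|=l,\ x\in S.$$
Since $\mu_x=P_x(\zeta\Psi)+P_x(\zeta(\Phi-\Psi))$, it follows from (\ref{deriv}) that $\|\psi_j*\mu_x\|_1\le C2^{-js}$. We apply Theorem \ref{tcompact} and Corollary \ref{cmain} with $q=d/(d+s)$, for which $\sigma_q=s$.
\end{proof}

If the orbit maps are coordinate systems, the range of $p$ can be read off from $\Phi$.

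\begin{theorem}\label{texact}
Let $N=d$, let $A$ be non-constant, and assume that every orbit map is constant or a diffeomorphism onto an open set. If $\Phi\ge0$ is integrable with compact support in $U$, then
$$p(\mu)=\inf\big\{q\in(0,1):\Phi\in B^{d(1/q-1)}_{q,\infty}(\Rd)\big\}.$$
\end{theorem}

\begin{proof}
The set $S$ is compact and not empty. For $x\in S$ the measure $\mu_x$ has the density $(\Phi/|\det F_x'|)\circ F_x^{-1}$. On distributions with support in a fixed compact set, multiplication by smooth functions and composition with diffeomorphisms preserve the Besov spaces, with bounds that are uniform in compact smooth families \cite[2.8.2, 2.10.2]{T}. So condition 2. of Theorem \ref{tcompact} holds if and only if $\Phi\in B^{\sigma_q}_{q,\infty}$.
\end{proof}

This covers the classical operator on the line and multiplication by complex numbers on $\R^2$. In every dimension it covers the family $A(u)x=x+x_du$, $u_d>-1$. In the following examples $A$ is as in Theorem \ref{texact}, and $\zeta\ge0$ is a non-zero function in $C_c^\infty(U)$.

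\begin{example}\label{eweier}
Let $\Phi(u)=\zeta(u)\sum_{i\ge1}2^{-is}(1+\cos2^iu_1)$, $s>0$. This function lies in the H\"older--Zygmund class of order $s$, hence in $B^s_{1,\infty}$. Since $\hat\psi_j(\pm2^ie_1)$ is $1$ for $i=j+1$ and $0$ otherwise, and $\hat\zeta$ decays rapidly, we have
$$(\psi_j*\Phi)(u)=2^{-(j+1)s}\zeta(u)\cos(2^{j+1}u_1)+o(2^{-js})$$
uniformly in $u$. So $\Phi\notin B^{\sigma_q}_{q,\infty}$ for $\sigma_q>s$, and $p(\mu)=d/(d+s)$. The bound in Theorem \ref{tsmooth} is therefore optimal in every dimension.
\end{example}

\begin{example}
Let $\Phi(u)=\zeta(u)(u_1)_+^\alpha$, $\alpha>-1$, where $\zeta$ does not vanish identically on $u_1=0$. Since all moments of $\psi$ vanish, we have for every $K$
$$|(\psi_j*\Phi)(u)|\le C_K2^{-j\alpha}(1+2^j|u_1|)^{-K}(1+|u|)^{-K},\qquad j\ge0.$$
Moreover $2^{j\alpha}(\psi_j*\Phi)(2^{-j}t,u')$ tends to $\zeta(0,u')h(t)$, where $h\neq0$ because the Fourier transform of $t_+^\alpha$ has no zeros outside the origin. Hence $\|\psi_j*\Phi\|_q\asymp2^{-j(\alpha+1/q)}$ for large $j$, and
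$$p(\mu)=\frac{d-1}{d+\alpha}.$$
Consider now on $\R^2$ the family of multiplications by $1+v_1^2+iv_2$ with the smooth kernel $\zeta(v_1^2,v_2)$, where $\zeta(0)>0$. The substitution $u=(v_1^2,v_2)$ leads to the case $\alpha=-1/2$, so $p(\mu)=2/3$. Thus in Theorem \ref{tanalytic} one cannot always take $p_0=0$, even for kernels in $C_c^\infty$.
\end{example}

\section{The endpoint and changes of sign}

We finally show that the ranges in Corollary \ref{cmain} and Theorem \ref{tsigned} have the right lower ends, and that $p=q$ must be excluded in the former. This can be seen already for the classical operator, so let $d=1$ and $A(u)=u$.

\begin{theorem}\label{tsharp}
Let $0<q<1$.\\
1. There is $\Phi\ge0$ in $L^1[1,2]$ such that $\tau_q(\mu)<\infty$ and $\cH_\Phi$ is not bounded on $H^q$.\\
2. For every $0<p<2/(3-q)$ there is a real $\Phi\in L^1[1,2]$ such that $\tau_q(\mu)<\infty$ and $\cH_\Phi$ is not bounded on $H^p$.
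\end{theorem}

\begin{proof}
We treat both cases together and put $p=q$ in case 1. For $\Phi\in L^1(\R)$ we set
$$[\Phi]=\max\Big(\|\Phi\|_1,\ \sup_{t>0}t^{\sigma_q}\|\psi^{(t)}*\Phi\|_q\Big).$$
This quantity is finite on $C_c^\infty(\R)$, and it is invariant under translations and under $\Phi\mapsto\Phi^{(t)}$. Let $Z$ be the set of real $\Phi$ with support in $[1,2]$ and $[\Phi]<\infty$, in case 1. with the further condition $\Phi\ge0$. With the metric $[\Phi-\Psi]^q$ it is complete. Since $\|\psi*\mu_x\|_q=|x|^{\sigma_q}\|\psi^{(|x|)}*\Phi\|_q$ for $x\ne0$, Lemma \ref{lbeta} gives $\tau_q(\mu)<\infty$ for all $\Phi\in Z$.

Assume that $\cH_\Phi$ is bounded on $H^p$ for every $\Phi\in Z$. The sets $\{\Phi\in Z:\|\cH_\Phi\|_{H^p\to H^p}\le n\}$ are closed, by lower semicontinuity. By Baire's theorem one of them has an interior point $\Phi_0$. Hence there is $c>0$ such that it contains $\Phi_0+c\,\Phi/[\Phi]$ for all non-zero $\Phi\in Z$. It follows that $\|\cH_\Phi\|_{H^p\to H^p}\le C[\Phi]$ on $Z$.

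We transfer this inequality to convolutions. Let $K\in C_c^\infty(0,\infty)$ be real, in case 1. non-negative. For large $R$ the function $\Phi(u)=RK(R(u-1))$ lies in $Z$, and $[\Phi]=[K]$. For $f\in C_c^\infty\cap H^p$ we have
$$\cH_\Phi(f(\cdot-R))(y+R)=\int\frac{K(v)}{1+v/R}\,f\Big(\frac{y-v}{1+v/R}\Big)dv\longrightarrow(K*f)(y)$$
as $R\to\infty$. By Fatou's lemma and translation invariance,
\begin{equation}\label{conv}
\|K*f\|_p\le C[K]\,\|f\|_{H^p}
\end{equation}
for all real $K\in C_c^\infty(\R)$, in case 1. for all non-negative ones. We will contradict this.

We choose a real $\theta\ne0$ in $C_c^\infty(-1,1)$ whose moments of all orders $\le\sigma_p$ vanish, and write $\theta_j=\theta^{(2^j)}$. For positive integers $m,n$ let $y_{ij}$, $1\le i\le n$, $1\le j\le m$, be an enumeration of $10,20,\dots,10mn$. We set
$$K=n^{-1/q}\sum_{j=1}^m\sum_{i=1}^n\theta_j(\cdot-y_{ij}).$$
Because $\int\theta=0$ and all moments of $\psi$ vanish, Taylor's formula gives
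$$t^{\sigma_q}\|\psi^{(t)}*\theta_j\|_q\le C\min(2^{-j}t,\,2^jt^{-1}).$$
Summing $q$-th powers we obtain
\begin{equation}\label{normK}
[K]\le C(1+mn^{1-1/q}).
\end{equation}
With independent random signs $\eps_j$ we set
$$f=\sum_{j=1}^m\eps_jf_j,\qquad f_j(x)=\sum_{l=0}^{2^j-1}\theta(2^jx-4l).$$
The function $f$ has support in $[-1,4]$ and vanishing moments of all orders $\le\sigma_p$. It is thus a multiple of an $L^2$-normalized atom, and $\|f\|_{H^p}\le C\|f\|_2$. Since $\|f_j\|_2=\|\theta\|_2$, we get
\begin{equation}\label{upper}
\mathbb E\|f\|_{H^p}^p\le Cm^{p/2}.
\end{equation}
The functions $(\theta_j*f)(\cdot-y_{ij})$ have disjoint supports, and $\|\theta_j*f_j\|_p=\|\theta*\theta\|_p>0$. We average over $\eps_j$ first and use $\max(|a+b|,|a-b|)\ge|b|$. This gives
\begin{equation}\label{lower}
\mathbb E\|K*f\|_p^p=n^{1-p/q}\sum_{j=1}^m\mathbb E\|\theta_j*f\|_p^p\ge\frac12\|\theta*\theta\|_p^p\,m\,n^{1-p/q}.
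\end{equation}

In case 2. let $m$ be the integer part of $n^{1/q-1}$. By (\ref{conv})--(\ref{lower}), $n^{1/p-1/q}m^{1/p-1/2}$ stays bounded as $n\to\infty$. This is impossible, since
$$\frac1p-\frac1q+\Big(\frac1q-1\Big)\Big(\frac1p-\frac12\Big)=\frac1q\Big(\frac1p-\frac{3-q}2\Big)>0 .$$

In case 1. we choose $\zeta\ge0$ in $C_c^\infty(\R)$ with $\zeta=1$ on $[0,11]$ and set
$$K_0(x)=2^mn^{-1/q}\|\theta\|_\infty\,\zeta\Big(\frac x{mn}\Big).$$
Then $K_0\ge0$, $K+K_0\ge0$ and $[K_0]\le C2^mm\,n^{1-1/q}$. Given $m$, we take $n$ so large that $2^mm\,n^{1-1/q}\le1$. We apply (\ref{conv}) to $K+K_0$ and to $K_0$, and by (\ref{normK}) we get $\|K*f\|_q\le C\|f\|_{H^q}$ with $C$ independent of $m$. Now (\ref{upper}) and (\ref{lower}) give $m\le Cm^{q/2}$ for all $m$, a contradiction.
\end{proof}

\end{document}
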